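\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}

\title{Distinct sums of five singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11G15, 14G35}

\begin{document}

\begin{abstract}
We prove that a sum of five singular moduli determines its summands up to order, and that a sum of six need not. Fowler and Tron proved the corresponding statement for sums of two.
\end{abstract}

\maketitle

\section{Introduction}

A singular modulus is the $j$-invariant of a complex elliptic curve with complex multiplication (CM). Fowler and Tron \cite[Th.~1.1]{FT} proved that $x_1-x_2=x_3-x_4$ has only the obvious solutions in singular moduli. Equivalently, two singular moduli can be recovered from their sum. We determine exactly how many singular moduli can be recovered in this way.

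\begin{theorem}\label{thm:main}
Let $n\le5$ and let $x_1,\dots,x_n,y_1,\dots,y_n$ be singular moduli. Then
\[x_1+\dots+x_n=y_1+\dots+y_n\]
if and only if $(y_1,\dots,y_n)$ is a permutation of $(x_1,\dots,x_n)$. This statement is false for every $n\ge6$.
\end{theorem}

In other words, the singular moduli form a $B_n$ set precisely when $n\le5$. For the last assertion, take the singular moduli
\[2417472\pm1707264\sqrt2,\qquad -884736,\qquad 632000\pm282880\sqrt5,\qquad 8000,\]
of discriminants $-24,-19,-20,-8$ respectively. They satisfy
\begin{equation}\label{eq:six}
j(\sqrt{-6})+j\Big(\frac{\sqrt{-6}}2\Big)+4j\Big(\frac{1+\sqrt{-19}}2\Big)
=j(\sqrt{-5})+j\Big(\frac{1+\sqrt{-5}}2\Big)+4j(\sqrt{-2}),
\end{equation}
since both sides equal $1296000$. Adding the same terms to both sides gives a counterexample for each $n>6$.

\medskip

Theorem~\ref{thm:main} is an explicit case of the Andr\'e--Oort conjecture for powers of the modular curve, which Pila \cite{Pila} proved in ineffective form. It says that every special point of the $9$-dimensional hyperplane $x_1+\dots+x_5=y_1+\dots+y_5$ in $\mathbb{C}^{10}$ lies on one of the $120$ special subvarieties given by permutations.

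Effective results for hyperplanes are due to Bilu and K\"uhne \cite{BK} and Binyamini \cite{Bin}. Fowler \cite{F26} has recently obtained an effective bound independent of the height of the coefficients. These bounds do not allow one to list the solutions: for our hyperplane, the explicit bounds on the discriminants in \cite{BK,F26} exceed $10^{200}$. Linear equations over $\Q$ have been solved completely in two singular moduli by Allombert, Bilu and Pizarro-Madariaga \cite{ABP}, and in three by Fowler \cite{F24}. The theorem of \cite{FT} concerns four. We know of no earlier complete solution of a linear equation in five or more singular moduli.

\subsection{Overview of proof}

The basic tool, as in \cite{ABP,FT}, is that one singular modulus of each discriminant, the dominant one, is much larger than its conjugates. To separate different CM fields, earlier papers use theorems of Cohn \cite{Cohn} and K\"uhne \cite{Kuh} on intersections of ring class fields. These lose strength as the number of fields grows. In Section~\ref{sec:class} we consider instead the Galois representations spanned by singular moduli, which separate any number of CM fields without loss.

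In Section~\ref{sec:begin} we deduce that both sides of a reduced counterexample are sums of whole genera, and that its discriminants are at most $9000$ in absolute value. We then decompose the equation under quadratic characters. This gives relations among twisted traces of singular moduli in the sense of Zagier \cite{Zag}. In the relation belonging to a character of conductor $f$, all discriminants are multiples of $f$, so the dominant terms are well spaced. Section~\ref{sec:large} treats $f\ge21$ and Section~\ref{sec:small} treats $5\le f\le17$. What remains is a relation among ordinary traces, which is excluded in Section~\ref{sec:trace}. The last two steps end in finite searches, whose outcomes we tabulate.

The proof is unconditional. It uses published class group computations, but not the recently announced exclusion of Landau--Siegel zeros \cite{OAI}.

\subsection{Equations with unequal coefficients}

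Two obstacles to extending the method of Fowler and Tron are identified in \cite[\S1.2]{FT}: more than four variables, and coefficients of unequal absolute value. Both occur in Theorem~\ref{thm:main}, since summands may be repeated. We prove it in the following form.

\begin{theorem}\label{thm:coeff}
Let $x_1,\dots,x_m$ be distinct non-zero singular moduli and let $a_1,\dots,a_m$ be integers, not all zero. If $\sum_{a_i>0}a_i\le5$ and $\sum_{a_i<0}|a_i|\le5$, then $a_1x_1+\dots+a_mx_m\ne0$.
\end{theorem}

Theorem~\ref{thm:main} follows on cancelling common terms and deleting the terms equal to $0$.

\section{Background}

\subsection{Singular moduli}

We refer to \cite{Cox} for the theory of complex multiplication. From now on we label discriminants by their absolute values. Thus a \emph{discriminant} is a positive integer $d\equiv0,3\bmod4$, its \emph{CM field} is $\Q(\sqrt{-d})$, and $h(d)$ is the class number of the order of discriminant $-d$. The $h(d)$ singular moduli of discriminant $d$ form one orbit of $G=\gal(\overline\Q/\Q)$. Their sum is the \emph{trace} $T_d\in\Z$. The \emph{dominant} one is the real number $j_d=j\big((d+\sqrt{-d})/2\big)$. Put
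\[E(d)=\exp(\pi\sqrt d).\]

\begin{lemma}\label{lem:size}
Let $d$ be a discriminant.
\begin{enumerate}
\item We have $|j_d-(-1)^dE(d)|\le2079$. Every other singular modulus $x$ of discriminant $d$ satisfies $|x|\le E(d)^{1/2}+2079$.
\item If $d'<d$ has the same CM field as $d$, then $E(d')\le0.005E(d)$.
\item If $d\ge5$, then $E(d)-E(d-1)>E(d)/\sqrt d$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[\S2]{FT}. Part (1) comes from \cite[Lemma~1]{BMZ} and part (2) from \cite[\S4.2]{FR}.
\end{proof}

\subsection{Small class numbers}

Table~\ref{tab:h} lists all discriminants of class number $1,\dots,6$ or $8$. The lists of fundamental discriminants are in \cite{OEIS} and are complete by Watkins \cite{Wat}. The other entries follow from the class number formula for orders \cite[Th.~7.24]{Cox}.

\begin{table}[ht]
\caption{Discriminants of small class number. Fundamental discriminants precede the semicolon.}\label{tab:h}
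\scriptsize
\begin{tabular}{c|p{0.9\textwidth}}
$h$&$d$\\\hline
1&3, 4, 7, 8, 11, 19, 43, 67, 163; 12, 16, 27, 28\\\hline
2&15, 20, 24, 35, 40, 51, 52, 88, 91, 115, 123, 148, 187, 232, 235, 267, 403, 427; 32, 36, 48, 60, 64, 72, 75, 99, 100, 112, 147\\\hline
3&23, 31, 59, 83, 107, 139, 211, 283, 307, 331, 379, 499, 547, 643, 883, 907; 44, 76, 92, 108, 124, 172, 243, 268, 652\\\hline
4&39, 55, 56, 68, 84, 120, 132, 136, 155, 168, 184, 195, 203, 219, 228, 259, 280, 291, 292, 312, 323, 328, 340, 355, 372, 388, 408, 435, 483, 520, 532, 555, 568, 595, 627, 667, 708, 715, 723, 760, 763, 772, 795, 955, 1003, 1012, 1027, 1227, 1243, 1387, 1411, 1435, 1507, 1555; 63, 80, 96, 128, 144, 156, 160, 171, 180, 192, 196, 208, 220, 240, 252, 256, 275, 288, 315, 352, 363, 387, 400, 448, 475, 507, 592, 603, 928, 1467\\\hline
5&47, 79, 103, 127, 131, 179, 227, 347, 443, 523, 571, 619, 683, 691, 739, 787, 947, 1051, 1123, 1723, 1747, 1867, 2203, 2347, 2683; 188, 316, 412, 508\\\hline
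6&87, 104, 116, 152, 212, 244, 247, 339, 411, 424, 436, 451, 472, 515, 628, 707, 771, 808, 835, 843, 856, 1048, 1059, 1099, 1108, 1147, 1192, 1203, 1219, 1267, 1315, 1347, 1363, 1432, 1563, 1588, 1603, 1843, 1915, 1963, 2227, 2283, 2443, 2515, 2563, 2787, 2923, 3235, 3427, 3523, 3763; 135, 140, 175, 176, 200, 204, 207, 216, 300, 304, 324, 348, 364, 368, 396, 432, 459, 460, 484, 492, 496, 531, 540, 588, 648, 675, 676, 688, 700, 747, 748, 828, 867, 891, 931, 940, 963, 988, 1068, 1072, 1075, 1083, 1107, 1323, 1612, 1675, 1708, 2403, 2608, 4075\\\hline
8&95, 111, 164, 183, 248, 260, 264, 276, 295, 299, 308, 371, 376, 395, 420, 452, 456, 548, 552, 564, 579, 580, 583, 616, 632, 651, 660, 712, 820, 840, 852, 868, 904, 915, 939, 952, 979, 987, 995, 1032, 1043, 1060, 1092, 1128, 1131, 1155, 1195, 1204, 1240, 1252, 1288, 1299, 1320, 1339, 1348, 1380, 1428, 1443, 1528, 1540, 1635, 1651, 1659, 1672, 1731, 1752, 1768, 1771, 1780, 1795, 1803, 1828, 1848, 1864, 1912, 1939, 1947, 1992, 1995, 2020, 2035, 2059, 2067, 2139, 2163, 2212, 2248, 2307, 2308, 2323, 2392, 2395, 2419, 2451, 2587, 2611, 2632, 2667, 2715, 2755, 2788, 2827, 2947, 2968, 2995, 3003, 3172, 3243, 3315, 3355, 3403, 3448, 3507, 3595, 3787, 3883, 3963, 4123, 4195, 4267, 4323, 4387, 4747, 4843, 4867, 5083, 5467, 5587, 5707, 5947, 6307; 224, 272, 320, 336, 360, 380, 384, 392, 444, 468, 480, 504, 512, 528, 539, 544, 576, 600, 612, 624, 640, 672, 720, 732, 736, 768, 784, 792, 819, 832, 880, 900, 912, 960, 1008, 1024, 1035, 1120, 1152, 1156, 1168, 1180, 1248, 1275, 1312, 1332, 1360, 1395, 1408, 1488, 1552, 1587, 1600, 1632, 1683, 1792, 1827, 2080, 2088, 2107, 2115, 2128, 2272, 2275, 2332, 2368, 2475, 2832, 2907, 3040, 3088, 3283, 3627, 3712, 3843, 4048, 7987
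\end{tabular}
\end{table}

\section{Some class field theory}\label{sec:class}

\subsection{Genera of singular moduli}

Let $\Omega$ be the compositum of all quadratic fields and let $N=\gal(\overline\Q/\Omega)$. A \emph{genus} is an $N$-orbit of singular moduli. Put $R_d=\Q(j_d)\cap\Omega$. This is a real multiquadratic field, and $\gal(\overline\Q/R_d)$ is the stabiliser of each genus of discriminant $d$.

Let $K$ be the CM field of $d$ and let $L=K(j_d)$ be the ring class field. The group $H=\gal(L/K)$ is the class group. The elements of $\gal(L/\Q)$ outside $H$ are involutions, which act on $H$ by inversion \cite[Lemma~9.3]{Cox}. So $N$ has image $H^2$ in $\gal(L/\Q)$, and our genera are the classical ones. Each has $g(d)=|H^2|$ elements, and there are $[R_d:\Q]=h(d)/g(d)$ of them.

For $f\ge1$, put
\[\D_f=\{(4k-1)f,\ 4kf: k\ge1\}.\]
We call $\{(4k-1)f,4kf\}$ a \emph{pair}. The following facts are read off from the table of genus characters \cite[Th.~3.15]{Cox}. As usual, $\omega(d)$ is the number of prime divisors of $d$.

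\begin{lemma}\label{lem:genus}
The number of genera of discriminant $d$ divides $2^{\omega(d)}$, and it divides $2^{\omega(d)-1}$ unless $32\mid d$. If $R_d$ contains the real quadratic field of discriminant $f$, then $d\in\D_f$. In particular, $\sqrt2,\sqrt3\in R_d$ implies $96\mid d$.
\end{lemma}

\subsection{Separating the CM fields}

The use of the dihedral structure to compare ring class fields goes back to Andr\'e \cite{And} and Edixhoven \cite{Edi}. For linear equations it can be exploited as follows.

\begin{proposition}\label{prop:sep}
Let $K_1,\dots,K_s$ be distinct imaginary quadratic fields and let $z_i$ lie in a ring class field $L_i$ of $K_i$. If $z_1+\dots+z_s=0$, then every $z_i$ lies in $\Omega$.
\end{proposition}

\begin{proof}
Decompose $L_i=(L_i\cap\Omega)\oplus W_i$ as a $\Q$-linear representation of $G$. Each complex irreducible constituent of $W_i$ is induced from a character $\chi$ of $\gal(L_i/K_i)$ with $\chi^2\ne1$. It has dimension $2$, and its determinant is the quadratic character of $K_i$. The constituents of $\Omega$ have dimension $1$. So no two of $\Omega,W_1,\dots,W_s$ share a constituent, and their sum in $\overline\Q$ is direct. Hence the component of $z_i$ in $W_i$ is zero.
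\end{proof}

\subsection{Discriminants with small genera}

\begin{proposition}\label{prop:smallg}
\begin{enumerate}
\item All discriminants $d>10^{20}$ with $g(d)\le5$ have the same CM field.
\item Let $d\le3\cdot10^{20}$. If $g(d)=1$, then $d\le7392$. If $g(d)=2$, then $d\le87360$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $d=c^2D$ with $D$ fundamental. For (1) we argue as Weinberger \cite{Wei} does. Tatuzawa's theorem \cite[Th.~1]{Tat}, with $\epsilon=1/20$, gives $h(D)\ge D^{0.45}/(200\pi)$ for all $D$ but at most one. For $D=3,4$ this holds even with $h(D)/3$ on the left. Working prime by prime gives $\varphi(c)\ge c^{0.9}/3$ and $2^{\omega(d)}\le32d^{0.17}$. So, outside one CM field, the class number formula and Lemma~\ref{lem:genus} give
\[g(d)\ge d^{0.28}/(19200\pi),\]
which exceeds $6$ for $d>10^{20}$.

If $g(d)\le2$, the class group of $D$ has exponent dividing $4$. Elsenhans, Kl\"uners and Nicolae \cite[Th.~1]{EKN} showed that every such $D\le3.1\cdot10^{20}$ is at most $435435$. Bilu, Gun and Tron \cite[proof of Prop.~2.11]{BGT} found all $d$ with $g(d)\le2$ and $D\le693067$. The largest is $87360$, and the largest with $g(d)=1$ is $7392$.
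\end{proof}

\section{Beginning the proof of Theorem~\ref{thm:coeff}}\label{sec:begin}

For the rest of the paper, suppose that
\begin{equation}\label{eq:rel}
\sum_x a(x)\,x=0
\end{equation}
is a counterexample to Theorem~\ref{thm:coeff}, where $a(x)=0$ for the singular moduli that do not occur. The terms with $a(x)>0$ and those with $a(x)<0$ form its two \emph{sides}. Each side has at most five terms, counted with multiplicity. Every Galois conjugate of \eqref{eq:rel} is again a counterexample. Let $m_d$ be the sum of $|a(x)|$ over the $x$ of discriminant $d$, so that $\sum m_d\le10$.

\subsection{Reduction to genera}

\begin{proposition}\label{prop:const}
The function $a$ is constant on each genus. In particular, $g(d)\le5$ for every $d$ occurring in \eqref{eq:rel}.
\end{proposition}

\begin{proof}
Fix a CM field $K$ and $\sigma\in N$. By Proposition~\ref{prop:sep},
\[\sum_x\big(a(\sigma^{-1}x)-a(x)\big)x=0,\]
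where $x$ runs over the singular moduli with CM field $K$. The absolute values of the coefficients add up to at most $20$. Suppose some coefficient is non-zero, and let $d$ be the largest discriminant at which this happens. Then $g(d)>1$, so $d\ge23$. After conjugating, we may suppose that $j_d$ has a non-zero coefficient. Lemma~\ref{lem:size} gives
\[E(d)-2079\le19\,(0.005E(d)+2079),\]
which is false for $d\ge23$.
\end{proof}

For $\sigma\in G$, let $A_d(\sigma)=a(\sigma^{-1}j_d)$. This is the coefficient of $j_d$ in the conjugate of \eqref{eq:rel} by $\sigma$. By Proposition~\ref{prop:const}, it depends only on the restriction of $\sigma$ to $R_d$.

\subsection{Bounding the discriminants}

\begin{proposition}\label{prop:9000}
Every discriminant occurring in \eqref{eq:rel} is at most $9000$.
\end{proposition}

\begin{proof}
Let $d_1$ be the largest discriminant and put $E_1=E(d_1)$. Suppose that $d_1>9000$, and conjugate so that $j_{d_1}$ occurs. By Lemma~\ref{lem:size}, some $d<d_1$ with $E(d)\ge E_1/10$ occurs, and its CM field differs from that of $d_1$. So $d_1<2\cdot10^{20}$ by Proposition~\ref{prop:smallg}(1). By Proposition~\ref{prop:smallg}(2) and Table~\ref{tab:h}, each occurring $d>8000$ has $g(d)\ge2$, and if $g(d)=2$ then $d\le87360$ and $[R_d:\Q]\ge8$.

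List with multiplicity the genera $\Gamma_i$ of discriminant $d_i>8000$ in \eqref{eq:rel}, and let $\epsilon_i=\pm1$ record their sides. There are at most two on each side. Put
\[t_i=\epsilon_i(-1)^{d_i}E(d_i),\qquad I(\sigma)=\{i:j_{d_i}\in\sigma\Gamma_i\}.\]
If $i,l\in I(\sigma)$ and $d_i=d_l$, then $\Gamma_i=\Gamma_l$ and so $t_i=t_l$. For every $\sigma\in G$, Lemma~\ref{lem:size} gives
\begin{equation}\label{eq:eta}
\Big|\sum_{i\in I(\sigma)}t_i\Big|\le\eta:=10\big(E(8000)+E_1^{1/2}+2079\big),\qquad\text{and}\qquad 2\eta<\frac{E_1}{3d_1}.
\end{equation}

Number the genera so that the elements of $I(1)$ come first, in decreasing order of discriminant. By \eqref{eq:eta} there are at least two, and $|t_1+t_2|\ge E_1/\sqrt{d_1}$ by Lemma~\ref{lem:size}(3). So there is a third, with $|t_3|\ge E_1/(3\sqrt{d_1})$. The same lemma now shows that
\begin{equation}\label{eq:gap}
|t_i|>2\eta\quad\text{and}\quad\big||t_i|-|t_l|\big|>2\eta\qquad\text{whenever }i\le3,\ d_l\ne d_i.
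\end{equation}

Let $U$ be the set of $\sigma$ for which $A_{d_i}(\sigma)\ne0$ for some $i\le3$. If $\sigma\in U$, then $I(\sigma)$ has at least three elements, by \eqref{eq:eta} and \eqref{eq:gap}. So it equals $I(1)$, or arises from $I(1)$ by adding, removing or exchanging one index. Compare \eqref{eq:eta} for $\sigma$ and for $1$, using \eqref{eq:gap}. An added or removed index has discriminant outside $\{d_1,d_2,d_3\}$, and two exchanged indices have the same $t_i$. Therefore, for each $i\le3$, the function $A_{d_i}$ is a non-zero constant on $U$ and vanishes elsewhere.

Two of $\Gamma_1,\Gamma_2,\Gamma_3$ lie on the same side. One of these two, say $\Gamma_l$, has two elements. Since $A_{d_l}$ has constant sign, every occurring genus of discriminant $d_l$ lies on that side. It is thus one of these two, and so contains $j_{d_l}$. Hence $U=\gal(\overline\Q/R_{d_l})$. It follows that the field $R=R_{d_l}$, of degree at least $8$, lies in $R_{d_i}$ for all $i\le3$.

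From $d_l\le87360$ and $E(d_l)\ge E_1/(3\sqrt{d_1})$ we get $d_1<90000$. By \eqref{eq:eta}, some $d\in\{d_2,d_3\}$ satisfies $E_1/4\le E(d)<E_1$. Hence
\[0<d_1-d\le(2\log4)\sqrt{d_1}/\pi<265.\]
By Lemma~\ref{lem:genus}, the conductor of $R$ divides $d_1-d$. The only real multiquadratic fields of degree at least $8$ and conductor below $265$ are $\Q(\sqrt2,\sqrt3,\sqrt p)$ with $p=5,7,11$. For these the same lemma gives $96p\mid d_1-d$, a contradiction.
\end{proof}

\subsection{Active characters}

Expand $A_d=\sum_\psi\beta_d(\psi)\psi$ in the characters of $\gal(R_d/\Q)$, and put $\beta_d(\psi)=0$ for all other quadratic characters $\psi$ of $G$. The number $\beta_d(\psi)$ is the mean of $A_d\psi$. So its denominator divides $h(d)/g(d)$, and
\begin{equation}\label{eq:mass}
|\beta_d(\psi)|h(d)\le m_d,\qquad\sum_d|\beta_d(\psi)|h(d)\le10.
\end{equation}
Each side contains at most one genus of size $3$. Hence $|\beta_d(\psi)|\le1$ when $h(d)=6$.

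Call a non-trivial $\psi$ \emph{active} if some $\beta_d(\psi)$ is non-zero. It is then the character of a real quadratic field, whose discriminant is the conductor of $\psi$.

\begin{lemma}\label{lem:twist}
Let $\psi$ be active, of conductor $f$. Every $d$ with $\beta_d(\psi)\ne0$ lies in $\D_f$. If $d_0$ is the largest of them, then
\[\Big|\sum_d(-1)^d\beta_d(\psi)E(d)\Big|\le10\big(E(d_0)^{1/2}+2079\big).\]
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:genus}. Apply $\sigma$ to \eqref{eq:rel}, multiply by $\psi(\sigma)$ and average over $G$. In the resulting relation, the coefficient of $\tau j_d$ is $\psi(\tau)\beta_d(\psi)$. Now use Lemma~\ref{lem:size}(1) and \eqref{eq:mass}.
\end{proof}

If there is an active character, we let $\psi$ be the one of largest conductor, call this conductor $f$, and write $\beta_d=\beta_d(\psi)$. This choice keeps the denominators small.

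\begin{lemma}\label{lem:denom}
We have $16\beta_d\in\Z$ for every $d$. Moreover:
\begin{enumerate}
\item $8\beta_d\in\Z$ if $f<420$, and $4\beta_d\in\Z$ if $f<120$;
\item $2\beta_d\in\Z$ if $f\le53$ and $f\notin\{24,28,40,44\}$;
\item $2\beta_d\in\Z$ if $f=24$ and $96\nmid d$, or if $f=28$ and $84\nmid d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A discriminant $d\le9000$ has at most $16$ genera, by Lemma~\ref{lem:genus}. This gives the first claim. For the others, suppose that no character $\chi\ne\psi$ with $\beta_d(\chi)\ne0$ agrees with $\psi$ on all of $\tau_1,\dots,\tau_s\in G$. Summing $A_d\psi$ over the $2^s$ products of subsets of the $\tau_i$ gives $2^s\beta_d$, which is therefore an integer.

For a prime $p$, choose $\iota_p\in G$ that negates $\sqrt p$ and fixes the square roots of all other primes. Write $\Q(\sqrt f)=\Q(\sqrt m)$ with $m$ squarefree. We take the $\tau_i$ to be the $\iota_p$ for the following primes $p$.

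If $f<420$, take the primes dividing $m$, together with $3$ if $m\equiv3\bmod4$. These are at most three primes. If $f<120$, take the two largest prime factors of $m$ when $m$ is composite, and take $m$ and $3$ when $m$ is prime. In (2), take the largest prime factor of $m$. In each case, every other even quadratic character agreeing with $\psi$ on these elements has conductor greater than $f$, and so is not active.

In (3), take $\iota_2$ for $f=24$ and $\iota_7$ for $f=28$. The only competing character is that of $\Q(\sqrt2)$ or $\Q(\sqrt{21})$ respectively. If $R_d$ contains this field as well as $\Q(\sqrt f)$, then $96\mid d$ or $84\mid d$ respectively.
\end{proof}

There are now three cases: $f\ge21$, or $f\in\{5,8,12,13,17\}$, or no character is active.

\section{The largest active conductor is at least \texorpdfstring{$21$}{21}}\label{sec:large}

Let $f\ge21$. Inspection of Table~\ref{tab:h} shows that, for $e\in\D_f$,
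\begin{equation}\label{eq:light}
h(e)=2\ \Longrightarrow\ e\le8f,\qquad\qquad h(e)\le4\ \Longrightarrow\ e\le1.11f^2.
\end{equation}
Let $\{d',d\}=\{(4k-1)f,4kf\}$ be the highest pair on which $\beta$ is not identically zero. Put
\[b=|\beta_d|,\qquad b'=|\beta_{d'}|,\qquad\mu=bh(d)+b'h(d'),\qquad r=E(d)/E(d').\]
Since $d'\le9000$, we have
\begin{equation}\label{eq:r}
r>2.5\ \text{ if }f\ge56,\qquad r>7.2\ \text{ if }f\ge120,\qquad r>900\ \text{ if }f\ge420.
\end{equation}

Every $e$ in a lower pair has $E(e)\le E(d')/r^3$, by concavity of the square root. If $\beta_e\ne0$, then $h(e)$ is even. If $h(e)=2$, then \eqref{eq:light} gives
\[E(e)/E(d')\le\exp\big(-\pi\sqrt{21}(\sqrt{11}-\sqrt8)\big)<0.0009.\]
The right-hand side in Lemma~\ref{lem:twist} is less than $0.0003E(d')$. That lemma and \eqref{eq:mass} therefore give
\begin{equation}\label{eq:star}
|br-b'|\le\frac{10-\mu}{4r^3}+0.005.
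\end{equation}

\subsection{The case where \texorpdfstring{$r\ge2.4$}{r >= 2.4}}

The right-hand side of \eqref{eq:star} is less than $0.19$, and less than $0.012$ if $f\ge120$. So $b$ and $b'$ are both non-zero by Lemma~\ref{lem:denom}. In particular $b'h(d')<10$. If $f\ge420$, then $br>56$, which is impossible.

\subsubsection{Suppose that $120\le f<420$.}
Then $b,b'\in\frac18\Z$, so \eqref{eq:r} and \eqref{eq:star} give $b'\ge1$ and $r<8b'+0.1$. Hence $h(d')\le8$. If $h(d')\le4$, then $d'\le1555$ and $r>100$, a contradiction. Otherwise $b'\le9/8$, so $r<9.1$ and $d'>7000$. Table~\ref{tab:h} leaves only $d'=7987=7^2\cdot163$, which has no real quadratic discriminant in this range as a divisor.

\subsubsection{Suppose that $f<120$ and $h(d')\le4$.}
Now $b,b'\in\frac14\Z$. If $h(d')=4$, then $b'\le9/4$ and $r<9.1$. If $h(d')=2$, then $b'\le9/2$ and $r<18.1$. By Table~\ref{tab:h}, the possibilities are as follows.
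\[\begin{array}{c|ccccccccc}
f&21&21&21&28&29&29&33&41&44\\
d'&147&315&483&532&435&667&627&1435&1012\\\hline
r&13.872&6.225&4.415&6.569&8.575&5.726&7.718&5.409&8.581
\end{array}\]
In each case \eqref{eq:star} forces $b'\ge1$, so $\mu\ge2$. Its right-hand side is then less than $0.03$, whereas $|br-b'|>0.03$ for all the permitted $b,b'$.

\subsubsection{Suppose that $f<120$ and $h(d')\ge6$.}
Then $b'\le1$. So \eqref{eq:star} gives $b=1/4$, $r<4.2$ and $b'\in\{1/2,3/4,1\}$. By Lemma~\ref{lem:denom}, either $f\in\{24,28,40,44\}$ or $f\ge56$. Also $4\mid h(d)$. If $h(d)=4$, then \eqref{eq:light} gives $r>4.4$. Hence $h(d)\ge8$ and $bh(d)\ge2$.

If $b'=1/2$, then $\mu\ge5$ and \eqref{eq:star} gives $0.1\le r/4-1/2<0.096$, which is absurd. Otherwise $h(d')\in\{6,8\}$ and $\mu\ge8$, because $b'=3/4$ requires $4\mid h(d')$. Then \eqref{eq:star} gives
\[b'=3/4,\ \ 2.89<r<3.09,\qquad\text{or}\qquad b'=1,\ \ 3.94<r<4.06.\]
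For $f\ge56$ these require $d'>1.24f^2$, and Table~\ref{tab:h} contains no such $d'\in\D_f$. For the four smaller values of $f$, it leaves only $(f,d')=(24,1128)$ and $(28,1540)$. In both cases $3.05<r<3.06$, so $b'=3/4$. This contradicts Lemma~\ref{lem:denom}(3).

\subsection{The case where \texorpdfstring{$r<2.4$}{r < 2.4}}

Here $f\le53$ by \eqref{eq:r}, and $d'>3.19f^2$. We need a numerical fact.

\begin{lemma}\label{lem:two}
Let $21\le f\le53$ be a real quadratic discriminant and let $e'<e\le9000$ lie in $\D_f$. Then $\rho=E(e)/E(e')$ satisfies $\rho>1.4$ and $|\rho-2|>10^{-3}$.
\end{lemma}

\begin{proof}
We have $\log\rho\ge\pi(e-e')/(2\sqrt{9000})$. So $\rho>1.4$, and $\rho>2.8$ if $e,e'$ lie in different pairs. If $e=e'+f$, then $\rho$ decreases with $e'$. It equals $2$ at $e'=(f-\lambda^2)^2/(4\lambda^2)$, where $\lambda=(\log2)/\pi$. For $f=21,24,28,29,33,37,40,41$, these points are approximately
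\[2254.3,\quad2946.1,\quad4012.3,\quad4304.5,\quad5576.1,\quad7012.1,\quad8196.9,\quad8612.4.\]
For $f=44,53$ they exceed $9900$. Among the adjacent values $e'=(4k-1)f$, the closest approach to $2$ is $\rho=1.9986\ldots$, at $(f,e')=(24,2952)$.
\end{proof}

Call an $e$ with $\beta_e\ne0$ \emph{light} if $h(e)\le4$, or if $h(e)=8$ and $2\beta_e\notin\Z$. Otherwise call it \emph{heavy}. A heavy $e$ has $|\beta_e|h(e)\ge3$.

Light discriminants of the first kind are at most $1.11f^2$. Those of the second kind occur only for $f=24,28,40,44$. By Lemma~\ref{lem:denom} and Table~\ref{tab:h}, they are then at most $1632,1848,4048,4048$ respectively. For $f=24$ we have $d'\ge1896$. It follows that $E(e)/E(d')<10^{-10}$ for the first kind, and $E(e)/E(d')<6\cdot10^{-5}$ for the second. So the largest $e$ with $\beta_e\ne0$ is heavy, and
\begin{equation}\label{eq:heavy}
\Big|\sum_{e\text{ heavy}}(-1)^e\beta_eE(e)\Big|<10^{-4}E(d').
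\end{equation}
Thus there are two or three heavy discriminants. Each has $|\beta_e|h(e)\le7$. Hence $|\beta_e|\in\{1/4,1/2,1\}$, and the value $1$ requires $h(e)=6$.

Suppose there are two, say $e>e'$, and put $\rho=E(e)/E(e')$. By \eqref{eq:heavy}, $\rho$ differs from $|\beta_{e'}/\beta_e|$ by at most $4\cdot10^{-4}\rho$. Lemma~\ref{lem:two} forces $|\beta_{e'}/\beta_e|=4$. So $f\ge24$, $h(e')=6$ and $e'\le4075$. As $r<2.4$, the discriminants $e,e'$ lie in different pairs. Thus $e-e'\ge72$ and $\rho>5$, a contradiction.

Suppose there are three. Two of them, $e$ and $e'$, have $m_e=m_{e'}=3$. Their class numbers are $6$ or $12$, so each contributes one genus of size $3$, and these lie on opposite sides. The third then has at most two terms on each side. So its genera have size at most $2$, and its class number is a power of $2$. It therefore contributes four terms, two on each side, and nothing else occurs in \eqref{eq:rel}. Averaging \eqref{eq:rel} over $G$ gives $T_e/h(e)=T_{e'}/h(e')$, so $T_e/T_{e'}\in\{1/2,1,2\}$. Since $e,e'\ge87$, Lemma~\ref{lem:size} shows that $|T_e|/E(e)$ and $|T_{e'}|/E(e')$ are within $10^{-5}$ of $1$. This contradicts Lemma~\ref{lem:two}.

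\section{The largest active conductor is at most \texorpdfstring{$17$}{17}}\label{sec:small}

\subsection{A search procedure}\label{subsec:search}

In this section and the next, we have a class of \emph{admissible} integer vectors $c=(c_d)_{d\in\D_f}$, closed under replacing entries by $0$. We also have a real linear form $S(c)$, and a tolerance $\varepsilon\ge0$ depending only on the highest pair that meets the support of $c$. We must show that $|S(c)|>\varepsilon$ for every non-zero admissible $c$.

An \emph{extension} of $c\ne0$ is an admissible vector obtained by inserting entries, possibly none, in pairs below all those that meet the support of $c$. We then call $c$ a \emph{truncation} of that vector. Say that $c$ is \emph{open} if it has an extension with $S\ge-\varepsilon$ and an extension with $S\le\varepsilon$. To test this, one compares $|S(c)|$ with the largest amount that the lower terms can cancel.

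A vector with $|S(c)|\le\varepsilon$ is open, and truncations of open vectors are open. So it suffices to list the open vectors, starting with those supported on one pair and adding one pair at a time. We record the \emph{maximal} ones, which have no proper open extension. Vectors are taken up to sign. The notation $52,51\mid48^2$, for example, means $c_{52}=c_{51}=1$ and $c_{48}=-2$.

\subsection{Applying the procedure}

Let $f\in\{5,8,12,13,17\}$. By Lemma~\ref{lem:denom}, the numbers $c_d=2(-1)^d\beta_d$ are integers. Put
\[S(c)=\sum c_dE(d),\qquad\varepsilon=20\big(E(4kf)^{1/2}+2079\big),\]
where $\{(4k-1)f,4kf\}$ is the highest pair. Then $|S(c)|\le\varepsilon$ by Lemma~\ref{lem:twist}. Give $d$ the \emph{weight} $w(d)=\min\{h(d)/2,4\}$, which can be read from Table~\ref{tab:h}. Regard $c$ as a collection of terms, with $|c_d|$ terms of weight $w(d)$.

\begin{lemma}\label{lem:adm}
The total weight is at most $10$, and at most two terms have weight $\ge3$. If $f=5$, the terms can be divided into two groups, each of weight at most $5$.
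\end{lemma}

\begin{proof}
The first claim is \eqref{eq:mass}. If three terms have weight $\ge3$, their class numbers are $6,6,6$ or $6,6,8$. Each side of \eqref{eq:rel} holds at most one genus of size $3$. So we are in the second case, the discriminant $e$ of class number $8$ contributes two singular moduli to each side, and nothing else occurs. The discriminants of class number $6$ have $R_d=\Q(\sqrt f)$. An active character other than $\psi$ would therefore involve $e$ alone, contrary to Lemma~\ref{lem:twist}. So $A_e$ is a combination of $1$ and $\psi$. Then $a$ takes each of its values on at least four singular moduli of discriminant $e$, a contradiction.

If $f=5$, then $\psi$ is the only active character. When $c_d\ne0$, it divides the singular moduli of discriminant $d$ into two halves, on each of which $a$ is constant. The two values differ by $\pm c_d$. The two sides of \eqref{eq:rel} now give the required groups.
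\end{proof}

Call a vector admissible if it satisfies the conclusions of Lemma~\ref{lem:adm}. Terms of weight at most $2$ have $d\le1555$. So if the largest discriminant in the support is $d\ge1700$, then
\[|S(c)|\ge E(d)-E(d-5)-10E(1555)>\varepsilon.\]
Below $1700$ we apply the procedure. For $f=12,13,17$ there is no open vector. For $f=5,8$ the open vectors supported on one pair are the eight in Table~\ref{tab:twist}. The table also gives the insertion in one further pair that makes $|S|$ least. No insertion gives an open vector. For instance, after the one shown in the first row, weight $1$ remains, and this can cancel at most $E(75)<0.0016E(115)$.

\begin{table}[ht]
\caption{The open vectors for $5\le f\le17$. Sums are divided by $E(d')$, where $d'$ is the smaller member of the highest pair.}\label{tab:twist}
\small
$\begin{array}{c|l|r|l|r}
f&\text{vector}&\text{sum}&\text{best insertion}&\text{new sum}\\\hline
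5&120\mid115^2&0.0639&c_{100}=-1,\ c_{95}=1&0.0074\\
5&120^2\mid115^4&0.1278&c_{100}=-1&0.0249\\
5&160\mid155^2&-0.1302&c_{140}=1&0.0134\\
5&240\mid235^2&-0.3353&c_{220}=c_{215}=1&-0.0026\\
5&720\mid715&0.3407&c_{700}=-1&-0.0716\\
5&960\mid955&0.2889&c_{940}=-1&-0.1762\\
8&288\mid280^2&0.1079&c_{256}=-1&0.0080\\
8&320\mid312^2&0.0278&c_{280}=-1&-0.0260
\end{array}$
\end{table}

None of the eight vectors has $|S|\le\varepsilon$. This contradiction, together with Section~\ref{sec:large}, shows that no character is active.

\section{No character is active}\label{sec:trace}

Now $a$ takes a single value $c_d$ on the singular moduli of discriminant $d$. So \eqref{eq:rel} reads
\begin{equation}\label{eq:trace}
S(c):=\sum_{d\ge4}c_dT_d=0,\qquad\sum_{c_d>0}c_dh(d)\le5,\qquad\sum_{c_d<0}|c_d|h(d)\le5.
\end{equation}
In this section a vector is admissible if it satisfies these two inequalities. If their left-hand sides are $5-p$ and $5-q$, we call $(p,q)$ its \emph{spare weight}.

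The trace $T_d$ has sign $(-1)^d$. Table~\ref{tab:T} gives the traces we need with $d\le76$. Up to sign, these are the second coefficients of the classical class polynomials, and they can be checked with Zagier's recursions \cite{Zag}. For larger $d$ it is enough to know, from Lemma~\ref{lem:size}, that
\[|T_d-(-1)^dE(d)|\le h(d)\big(E(d)^{1/2}+2079\big).\]

\begin{table}[ht]
\caption{Traces of singular moduli.}\label{tab:T}
\small
$\begin{array}{rr|rr|rr|rr}
d&T_d&d&T_d&d&T_d&d&T_d\\\hline
4&1728&23&-3491750&40&425692800&59&-30197678080\\
7&-3375&24&4834944&43&-884736000&60&37018076625\\
8&8000&27&-12288000&44&1122662608&63&-67515199875\\
11&-32768&28&16581375&47&-2257834125&64&82226316240\\
12&54000&31&-39491307&48&2835810000&67&-147197952000\\
15&-191025&32&52250000&51&-5541101568&68&178211040000\\
16&287496&35&-117964800&52&6896880000&72&377674768000\\
19&-884736&36&153542016&55&-13136684625&75&-654403829760\\
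20&1264000&39&-331531596&56&16220384512&76&784074438864
\end{array}$
\end{table}

\subsection{The case where every discriminant is at most \texorpdfstring{$20$}{20}}

Modulo $16$, equation \eqref{eq:trace} gives $c_7-c_{15}+8c_{16}\equiv0$. As $|c_7-c_{15}|\le7$, we get $c_{16}=2u$ for an integer $u$, and $c_7=c_{15}\in\{0,\pm1\}$. Dividing \eqref{eq:trace} by $432$ gives
\begin{equation}\label{eq:432}
s+4c_4+125c_{12}-450c_{15}+1331u-2048c_{19}=0,
\end{equation}
where $432s=c_8T_8+c_{11}T_{11}+c_{20}T_{20}$. Put $t=2c_4+3u+c_{19}$. Then $s+2t\equiv0\bmod25$. Also $-2q\le t\le2p$, where $(p,q)$ is the spare weight of $(c_8,c_{11},c_{20})$.

Modulo $27$, equation \eqref{eq:trace} gives $c_8+8c_{11}-4c_{20}\equiv0$. Up to sign, its non-zero admissible solutions are the following.
\[\begin{array}{c|ccccc}
(c_8,c_{11},c_{20})&(-5,4,0)&(-4,1,1)&(1,-3,1)&(0,1,2)&(-3,-2,2)\\\hline
s&-396&2776&3172&5776&5948\\
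(p,q)&(1,0)&(2,1)&(2,2)&(0,5)&(1,0)\\
t\bmod25&23&12&14&12&1
\end{array}\]
The first four violate $-2q\le t\le2p$. In the fifth, the only other non-zero entry must be $c_{19}=1$, and \eqref{eq:432} fails.

So $c_8=c_{11}=c_{20}=0$, and hence $t=0$. Then $u\equiv c_{19}\bmod2$, and \eqref{eq:432} becomes
\[53u-82c_{19}=18c_{15}-5c_{12}.\]
The right-hand side is at most $43$ in absolute value, and $|u|\le2$. So $u=c_{19}\in\{0,\pm1\}$. The values $\pm1$ are impossible modulo $5$, since $|c_{15}|\le1$. Thus $u=c_{19}=0$, and then $c=0$, a contradiction.

\subsection{The case where some discriminant exceeds \texorpdfstring{$20$}{20}}

Let $d$ be the largest discriminant. If $d>448$, then $d\ge475$ and $h(d)\ge3$. At most one other term has class number $\ge3$, and it lies on the opposite side. It can help to cancel $T_d$ only if its discriminant has the parity of $d$, and so is at most $d-4$. The remaining terms contribute less than $4E(427)$. Since $E(d)-E(d-4)>8E(427)$, equation \eqref{eq:trace} cannot hold.

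For $23\le d\le448$ we use the procedure of Section~\ref{subsec:search}, with $f=1$ and $\varepsilon=0$. A vector with spare weight $(p,q)$ is open exactly when
\[-M^+(p)-M^-(q)\le S(c)\le M^-(p)+M^+(q).\]
Here $M^+(n)$ is the largest sum of positive traces from lower pairs, repetitions allowed, whose class numbers add up to at most $n$. The number $M^-(n)$ is defined likewise from the absolute values of the negative traces.

We illustrate with the open vector $52\mid{}$, in units of $10^6$. Its sum is $6896.9$ and its spare weight is $(3,5)$. Inserting $c_{48}=-1$ leaves $4061.1$, which exceeds $3|T_{43}|+T_{44}=3776.9$. The only insertion that gives an open vector is $c_{48}=-2$, with sum $1225.3$ and spare weight $(3,1)$. After that, $c_{43}=1$ leaves $340.5>|T_{35}|+T_{28}$, while $c_{43}=2$ leaves $-544.2<-T_{28}-|T_{27}|$. The other insertions fail by more. So $52\mid48^2$ is maximal.

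Table~\ref{tab:open} lists all the maximal open vectors, with their sums.

\begin{table}[ht]
\caption{The maximal open vectors with largest discriminant between $23$ and $448$. An entry $a\e n$ is a sum rounded to $a\cdot10^n$.}\label{tab:open}
\scriptsize
$\begin{array}{lr|lr|lr}
\text{vector}&S&\text{vector}&S&\text{vector}&S\\\hline
23\mid19^4,12&-6806&32,27^3\mid28,19^2&574097&67,64,60\mid59&2.24\e9\\
23,20\mid19^3&426458&32\mid28^4,27&-1.79\e6&67,64\mid63&2.54\e9\\
24\mid&4.83\e6&32,31\mid28,23&-330932&68,67\mid60,51&-4.64\e8\\
24,23\mid20&79194&35,32,28\mid27^4&18575&72,67^3\mid&-6.39\e10\\
27,24^2\mid19^3&36096&35,32\mid31&-2.62\e7&72,67^2,43\mid64,36&1.43\e7\\
27,24^2\mid23&873638&36\mid32^2&4.90\e7&75,72\mid67^2&1.77\e10\\
28,27,19^2\mid20^2,7&-722&36,31\mid32^2&9.55\e6&75\mid67^4&-6.56\e10\\
28,27,19^3\mid20,16&87671&36,35,28\mid32&-91409&76\mid72^2&2.87\e10\\
28,27,7\mid24,19,16,12&-1704&36,35,19\mid28^2,20&265730&76,75\mid72&-2.48\e11\\
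28,27,11^2\mid24,19,16&-9865&36,35,27\mid28&6.71\e6&79\mid75^2&-3.04\e10\\
28,27,20\mid24&722431&40,35\mid36^2&643968&92,72\mid88^2&-4.19\e9\\
28,27,20,19\mid24,15&28720&43,40^2\mid31&6.14\e6&92,91\mid&1.85\e12\\
28,27,16^2,11\mid24&655&43,40^2\mid27^3&3.51\e6&100,99,67\mid88&-2.66\e10\\
28,27,16,12\mid24,15&-9048&43,40\mid39&-1.28\e8&103\mid&-7.03\e13\\
28,27,23\mid20,19&422361&44,43\mid&2.38\e8&112,107\mid108&-5.88\e12\\
28,27,23\mid16^3&-60863&47\mid43^3&3.96\e8&115,112\mid107&-2.32\e13\\
28,27^2,24\mid&-3.16\e6&48,43^3\mid36&2.81\e7&124,123\mid112&-6.93\e13\\
28,27^2,24\mid23,16&44573&48,43^2\mid44&-5.63\e7&127\mid&-2.38\e15\\
28^2,27^2\mid24^2,19&-198402&51,48\mid43^3&-5.11\e7&148,147\mid&4.81\e15\\
28^2,27^3\mid23&-209500&52\mid48^2&1.23\e9&163,160\mid&-8.13\e16\\
31,28^2\mid27,24&1.12\e6&52,51\mid48&-1.48\e9&171\mid&-6.94\e17\\
31,28,19\mid27^2&781332&52,51,43\mid40,32&-6.90\e6&172\mid168&2.99\e17\\
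31\mid27^3&-2.63\e6&52,51\mid44&2.33\e8&235,232\mid&-2.18\e20\\
32,23\mid28^3&-985875&60,59\mid52&-7.65\e7&243\mid235^2&-2.09\e20\\
32,19^3\mid28^3&-148333&64\mid&8.22\e10&268,267\mid&1.98\e21\\
32,27,19^2\mid28^2,24&194834&67,64^2\mid&1.73\e10&435\mid&-2.86\e28
\end{array}$
\end{table}

A solution of \eqref{eq:trace} would be one of these $78$ vectors or a truncation of one. All of these have non-zero sum. So \eqref{eq:rel} cannot exist, and Theorem~\ref{thm:coeff} is proved. Together with \eqref{eq:six}, this proves Theorem~\ref{thm:main}. \qed

\bigskip
\noindent\textbf{Supporting data.} The proof relies on the published machine computations in \cite{BGT,EKN,Wat}. The finite checks in Sections~\ref{sec:large}--\ref{sec:trace} were worked out directly, without software. They can be reproduced from Tables~\ref{tab:h} and~\ref{tab:T} and values of $\exp(\pi\sqrt d)$.

\end{document}
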